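\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}{Remarks}[section]

\newcommand{\A}{\mathscr{A}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\dS}{\mathrm{dS}}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Lorentz Symmetry and Finite Speed of Light\\ are Equivalent on the De Sitter Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
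\maketitle

\begin{abstract}
J\"akel and Mund derived the Haag-Kastler axioms on two-dimensional de Sitter space from two
hypotheses on an interacting vacuum vector: the modular group of a half-circle algebra and the
rotations generate a representation of the Lorentz group, and the resulting dynamics obeys
\emph{finite speed of light}. We show that the first hypothesis implies the second. Conversely, for
vectors in the natural positive cone, the Lorentz group closes as soon as the modular flow does not
spread observables instantaneously. Hence each hypothesis is by itself necessary and sufficient for
the axioms. The results apply to additive, Haag dual nets on the circle in general, and include the
time-slice axiom for curved Cauchy surfaces.
\end{abstract}

\section{Introduction}

In the Hamiltonian approach to constructive field theory \cite{GJ}, one keeps the time-zero algebras
of the free field and changes the dynamics. Two things must then be proved: the new dynamics is
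Lorentz covariant, and it propagates observables no faster than light. On two-dimensional de Sitter
space both are known for the $\mathscr P(\varphi)_2$ model, which goes back to Figari,
H\o egh-Krohn and Nappi \cite{FHN} and was put into operator-algebraic form by Barata, J\"akel and
Mund \cite{BJM}.

J\"akel and Mund \cite{JM} abstracted a general scheme from this example. One selects a rotation
invariant vector $\Omega$ in the natural positive cone of a half-circle algebra, and takes its
modular group as the candidate for the boosts. Their main theorem \cite[Theorem~4.1]{JM} gives the
Haag-Kastler axioms, in the form of Borchers and Buchholz \cite{BoB}, under two hypotheses. First,
the group closes: these boosts and the old rotations generate a representation of $SO_0(1,2)$.
Second, this representation satisfies finite speed of light. The question of general criteria for the
first hypothesis is left open there. J\"akel and Tanimoto \cite[Section~2.3]{JT}, who propose to use
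the scheme for perturbed conformal theories, retain both hypotheses, and note that the known proof of
the second depends on Trotter's formula and hence on essential self-adjointness.

We prove that the two hypotheses are equivalent (Theorem~\ref{main}). If the group closes, finite
speed of light follows, so it can be deleted from the theorem of \cite{JM}. In the other direction a
qualitative condition suffices. Assume only that, for short times, the modular flow keeps the algebra
of an interval inside the algebra of any larger interval. Then the group closes, and the flow respects
the light cones. This is a necessary and sufficient criterion of the kind asked for in \cite{JM}. The
Fock structure plays no role.

Symmetry groups have been derived from modular data before, notably by Brunetti, Guido and Longo
\cite{BGL} and by Buchholz, Dreyer, Florig and Summers \cite{BDFS}; see also Sorce \cite{So}. In these
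works a net on space-time is given and the modular objects are assumed to permute its local algebras.
Here only the time-zero algebras are given, and they need not be permuted. The Euler element theorem
of Morinelli and Neeb \cite{MN} is close to our Proposition~\ref{euler}, but it starts from a
representation of a finite-dimensional Lie group, which we have to construct.

Several of our tools are borrowed. The passage between localized vectors and analytic vectors in
Section~\ref{sec:nets} is in the spirit of \cite{FNO,BN}. The step from weak to strong commutativity
is modelled on Borchers' argument \cite{Bo}, and the cyclicity arguments are variants of those in
\cite{BoB}. Lemma~\ref{growth} is a form of the chaos bound of Maldacena, Shenker and Stanford
\cite{MSS}, which de Boer and Lamprou \cite{dBL} proposed for modular flow. We combine it with wedge
reflection positivity \cite{Ca}, and with the gluing of analytic functions in Florig's proof \cite{Fl}
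of Borchers' commutation theorem.

\section{Time-zero algebras and analytic vectors}

We take the de Sitter radius to be $1$ and use conformal coordinates
\[
 (x_0,x_1,x_2)=\Bigl(\tan\theta,\frac{\cos\psi}{\cos\theta},\frac{\sin\psi}{\cos\theta}\Bigr),
 \qquad |\theta|<\tfrac\pi2,\quad \psi\in\mathbb R/2\pi\mathbb Z ,
\]
on $\dS\doteq\{x_0^2-x_1^2-x_2^2=-1\}$. The time-zero circle is $S^1\doteq\{\theta=0\}$. The Lie
algebra $\mathfrak g$ of $G\doteq SO_0(1,2)$ has the basis $m,k,b$, where $R_0(\alpha)=e^{\alpha m}$
shifts $\psi$ by $\alpha$, and $\Lambda(t)=e^{tk}$ and $e^{tb}$ are the boosts in the $x_2$- and
$x_1$-direction. One has
\begin{equation}\label{lie}
 [k,m]=b,\qquad [k,b]=m,\qquad [m,b]=k .
\end{equation}
We denote by $|\cdot|$ the norm on $\mathfrak g_{\mathbb C}$ for which this basis is orthonormal. The
reflection $\Theta\doteq\operatorname{diag}(-1,1,-1)=e^{\pm i\pi k}$ commutes with $k$ and
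anticommutes with $m$ and $b$.

The wedge with left edge $p=(\theta_0,\psi_0)$ is
\begin{equation}\label{wedge}
 W(p)\doteq\bigl\{\psi_0+|\theta-\theta_0|<\psi<\psi_0+\pi-|\theta+\theta_0|\bigr\}.
\end{equation}
Its space-like complement is $W(-p)$, and $gW(p)=W(gp)$ for $g\in G$. Let $e_\alpha\in S^1$ be the
point $\psi=\alpha$, and $e\doteq e_0$. The stabilizer of $e$ is $\Lambda(\mathbb R)$, and
$W_1\doteq W(e)=\{x_2>|x_0|\}$.

\emph{Intervals} are open, connected, non-empty and non-dense subsets of $S^1$. We write $I^c$ for
the interior of the complement, $I\Subset K$ for $\overline I\subset K$, and
$I_\alpha\doteq(\alpha,\alpha+\pi)$. For $|I|\le\pi$, $\Oc_I$ is the causal completion of $I$. The
\emph{double cones} are the regions $g\Oc_I$ with $|I|<\pi$. Finally, $\Gamma(X)$ is the union of the
causal future and the causal past of $X$.

\begin{definition}\label{net}
A \emph{time-zero net} consists of von Neumann algebras $\R(I)$ on a Hilbert space $\Hi$, a strongly
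continuous unitary representation $R$ of the rotations of $S^1$, and a unit vector $\Omega$, with the
following properties:
\begin{itemize}
\item[$i.)$] (Additivity). $\R(I)=\bigvee_j\R(K_j)$ whenever $I$ is the union of intervals $K_j$.
\item[$ii.)$] (Duality). $\R(I)'=\R(I^c)$.
\item[$iii.)$] (Covariance). $R(\alpha)\R(I)R(-\alpha)=\R(I+\alpha)$.
\item[$iv.)$] $\Omega$ is invariant under $R$ and cyclic for $\M\doteq\R(I_0)$.
\end{itemize}
The net is \emph{irreducible} if the $\R(I)$ generate $\mathscr B(\Hi)$.
\end{definition}

The time-zero Weyl algebras of the free massive field are additive, dual, covariant and irreducible;
see \cite{A1,A2} and \cite[Sections~2 and~3]{JM}. In this example $\Omega$ need not be the Fock
vacuum. In general, additivity contains isotony, and together with duality it gives
\begin{equation}\label{cap}
 \R(I_\alpha)\cap\R(I_\beta)=\R(I_\alpha\cap I_\beta),\qquad |\alpha-\beta|<\pi .
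\end{equation}

As $\M'=\R(I_\pi)$, the vector $\Omega$ is separating for $\M$. Let $\Delta,J$ be the modular objects
of $(\M,\Omega)$, and put
\[
 V(z)\doteq\Delta^{-iz/2\pi},\qquad Q\doteq V(i\pi/2)=\Delta^{1/4},\qquad \sigma_t\doteq\Ad V(t).
\]
Let $H(I)$ be the closure of $\{x\Omega\mid x=x^*\in\R(I)\}$, and $H\doteq H(I_0)$,
$H'\doteq H(I_\pi)$. We use the following standard facts of modular theory. A vector $\xi$ lies in $H$
if and only if $\langle\eta,\xi\rangle$ is real for all $\eta\in H'$. For $\xi\in H$, the function
$V(z)\xi$ is holomorphic in $\mathbb S\doteq\{0<\Im z<\pi\}$, continuous on the closure, and
\[
 \|V(z)\xi\|\le\|\xi\|,\qquad V(t+i\pi)\xi=JV(t)\xi,\qquad JQ\xi=Q\xi=Q^{-1}J\xi .
\]
For $\eta\in H'$, the analogous statements hold in the lower strip. Scalar products are anti-linear in the
first entry. By additivity, $\bigcup_{I\Subset I_0}H(I)$ is dense in $H$, and likewise for $H'$.

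\begin{definition}\label{props}
We say that
\begin{itemize}
\item[$i.)$] \emph{the group closes}, if there is a strongly continuous unitary representation $U$ of
$G$ with $U(R_0(\alpha))=R(\alpha)$ and $U(\Lambda(t))=V(t)$;
\item[$ii.)$] the modular flow \emph{propagates continuously}, if for all intervals $I\Subset K$ there
is $\delta>0$ such that $\sigma_t(\R(I))\subset\R(K)$ for $|t|\le\delta$;
\item[$iii.)$] the modular flow has \emph{finite speed of light}, if
$\sigma_t(\R(I))\subset\R\bigl(\Gamma(\Lambda(t)I)\cap S^1\bigr)$ for all $t$ and all $|I|<\pi$;
\item[$iv.)$] $J$ \emph{reverses rotations}, if $JR(\alpha)J=R(-\alpha)$ for all $\alpha$.
\end{itemize}
\end{definition}

Property $iv.)$ is automatic in the scheme of \cite{JM}. Indeed, a cyclic vector in the natural
positive cone of the Fock vacuum has the same modular conjugation as the Fock vacuum
\cite[Proposition~2.5.30]{BR}, and the latter represents $\Theta$.

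We need two lemmas from function theory. The first goes back to Bernstein.

\begin{lemma}\label{sep}
\quad
\begin{itemize}
\item[$i.)$] Let $F\colon[-1,1]^n\to\Hi$ be continuous. Suppose that in each variable, the others
being fixed in $[-1,1]$, $F$ extends holomorphically to the disc of radius $2$, with norm at most $1$.
Then $F$ extends holomorphically to a polydisc $|s_j|<r$, with norm at most $C$. Here $r$ and $C$
depend only on $n$.
\item[$ii.)$] Let $F(z,s)$ be continuous on $\overline{\mathbb S}\times[-1,1]^n$, bounded by $1$, and
holomorphic in $z\in\mathbb S$. Suppose that $F(z,\cdot)$ satisfies the hypothesis of $i.)$ for
$z\in(-\delta,\delta)$. Then the conclusion of $i.)$ holds for $z$ in any compact subset of
$\mathbb S\cup(-\delta,\delta)$, with constants depending only on $n$, $\delta$ and this subset. The
$s$-derivatives of $F$ at $s=0$ are continuous on $\mathbb S\cup(-\delta,\delta)$ and holomorphic in
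$\mathbb S$.
\item[$iii.)$] Let $u\colon(-r,r)^n\to\Hi$. If $\langle u(s'),u(s)\rangle$ extends holomorphically to
the polydisc of radius $r$ in $\mathbb C^{2n}$, with bound $C^2$, then $u$ extends holomorphically to
the polydisc of radius $r/2$, with bound $2^nC$.
\end{itemize}
\end{lemma}

\begin{proof}
$i.)$ Expand $F$ in products of Chebyshev polynomials, with coefficients $a_\nu$,
$\nu\in\mathbb N_0^n$. The disc of radius $2$ contains the Bernstein ellipse of parameter $3$. The
one-variable estimate, applied to the variable with the largest index, gives
$\|a_\nu\|\le2^n3^{-\max\nu_j}\le2^n3^{-|\nu|/n}$. So the series converges on a product of ellipses.

$ii.)$ The $a_\nu(z)$ are holomorphic in $\mathbb S$, continuous on the closure and bounded by $2^n$.
The two-constants theorem gives $\|a_\nu(z)\|\le2^n3^{-\omega(z)|\nu|/n}$, where $\omega$ is the harmonic
measure of $(-\delta,\delta)$. It is continuous and positive on $\mathbb S\cup(-\delta,\delta)$.

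$iii.)$ As the kernel is smooth, the difference quotients of $u$ converge, and by induction $u$ is
smooth. Cauchy's estimate for the kernel gives $\|\partial^\nu u(0)\|\le C\,\nu!\,r^{-|\nu|}$. The
squared norm of the Taylor remainder of $u$ is a tail of the Taylor series of the kernel, so it tends
to zero.
\end{proof}

\begin{lemma}\label{growth}
Let $u$ be holomorphic in $\{0<\Im z<L\}$ with values in the unit ball of $\Hi$, and let $X$ be
skew-adjoint. Suppose that $\|e^{c|X|}u(z)\|\le C$ on a compact segment $E$ of positive length inside
the strip, where $c>0$ and $C\ge1$. Then $Xu$ is holomorphic in the strip, and on each closed substrip
\[
 \|Xu(z)\|\le C'e^{\pi|\Re z|/L}.
\]
The constant $C'$ depends only on $c,C,E,L$ and the substrip.
\end{lemma}

\begin{proof}
Let $P_\lambda$ be the spectral projection of $|X|$ for $(\lambda,\infty)$. Let $\omega$ be the
harmonic measure of $E$ in the strip slit along $E$, extended by $1$ on $E$. The function
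$\log\|P_\lambda u\|$ is subharmonic, non-positive, and at most $\log C-c\lambda$ on $E$. Hence
$\|P_\lambda u(z)\|\le Ce^{-c\lambda\omega(z)}$, and
\[
 \|Xu(z)\|^2=\int_0^\infty2\lambda\,\|P_\lambda u(z)\|^2\,d\lambda\le\frac{C^2}{2c^2\omega(z)^2}.
\]
In the two half-strips beyond $E$, the maximum principle bounds $\omega$ from below by a positive
multiple of $e^{-\pi|\Re z|/L}\sin(\pi\Im z/L)$. This gives the estimate. Moreover $Xu$ is the locally
uniform limit of the holomorphic functions $X(1-P_\lambda)u$.
\end{proof}

\section{Nets of Local Algebras}\label{sec:nets}

In this section we assume only that the group closes. The letters $m,k,b$ also denote the
skew-adjoint generators in the representation $U$. Following \cite{JM}, we set
\begin{equation}\label{defA}
 \A(gW_1)\doteq U(g)\M U(g)^{-1},\qquad \A(\Oc)\doteq\bigcap_{W\supset\Oc}\A(W)
\end{equation}
for wedges and double cones. This is well defined because $\sigma_t(\M)=\M$. One has
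$\A(W(e_\alpha))=\R(I_\alpha)$ and $\A(W')=\A(W)'$.

An observable localized well inside $I_0$ stays in $\M$ under small rotations. We have to show that it
stays in $\M$ under all small Lorentz transformations. We begin with vectors.

\begin{lemma}\label{imag}
Put $B\doteq ib$. If $R(\alpha)\xi\in H$ for $|\alpha|\le A$, then for these $\alpha$ the vector $Q\xi$ is in the
domain of $e^{\alpha B}$, and $QR(\alpha)\xi=e^{\alpha B}Q\xi$. Moreover,
\begin{equation}\label{PCT}
 JU(g)J=U(\Theta g\Theta),\qquad g\in G .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi=\int f(t)V(t)\chi_0\,dt$, with $\chi_0$ a smooth vector for $U$ and $f$ a Gaussian. These
vectors span a core for $B$. For $\chi$, $m\chi$ and $b\chi$, the orbit under $V$ is an entire function
with values in the smooth vectors. So the identity $mV(t)\chi=V(t)(\cosh t\;m-\sinh t\;b)\chi$ extends
to $t=i\pi/2$, where it reads $mQ\chi=-QB\chi$.

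The function $\zeta(\alpha)\doteq QR(\alpha)\xi$ is continuous, and
\[
 \tfrac{d}{d\alpha}\langle\chi,\zeta(\alpha)\rangle=-\langle mQ\chi,R(\alpha)\xi\rangle
 =\langle B\chi,\zeta(\alpha)\rangle .
\]
The integrated form of this equation extends to all $\chi$ in the domain of $B$. Hence
$P\zeta(\alpha)=e^{\alpha B}P\zeta(0)$ for every spectral projection $P$ of $B$ belonging to a bounded
set. The first claim follows.

Since $J\zeta(\alpha)=\zeta(\alpha)$, analytic continuation gives
$Je^{wB}\zeta(0)=e^{\bar wB}\zeta(0)$ for $|\Re w|<A$. With $w=-it$ we find that $JU(e^{tb})$ and
$U(e^{-tb})J$ agree on $QH(I)$ for all $I\Subset I_0$. These vectors form a total set. As $J$ commutes
with $V(t)$, and $k,b$ generate $\mathfrak g$, we obtain \eqref{PCT}.
\end{proof}

\begin{lemma}\label{weak}
There is a universal constant $c>0$ with the following property. If $0<A\le\frac12$ and
$R(\alpha)\xi\in H$ for $|\alpha|\le A$, then $U(e^X)\xi\in H$ for all $X\in\mathfrak g$ with $|X|<cA$.
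\end{lemma}

\begin{proof}
Let $\|\xi\|=1$, $\zeta\doteq Q\xi$ and $\zeta(w)\doteq e^{wB}\zeta$. The latter is holomorphic and
bounded by $1$ for $|\Re w|<A$. All constants below are universal.

We first show that $\zeta$ is an analytic vector for $U$. For real $w\in[-A,A]$, the vector
$V(s)\zeta(w)=V(s+i\pi/2)R(w)\xi$ is holomorphic in $|\Im s|<\pi/2$ and bounded by $1$. For real $s$ it
is holomorphic in $|w|<A$, with the same bound. By Lemma~\ref{sep}~$i.)$ it extends to a bounded
holomorphic function on $|s|<r$, $|w|<rA$, for some $r<1$. Since $U(e^{tb})\zeta=\zeta(-it)$, the
function
\[
 \Phi(t',s,t)\doteq\langle\zeta,U(e^{t'b}e^{sk}e^{tb})\zeta\rangle
\]
extends to a bounded holomorphic function on $|s|<r$, $|t|,|t'|<rA$.

The map $(t',s,t)\mapsto e^{t'b}e^{sk}e^{tb}$ into the complexified group is locally biholomorphic at
$(0,s,0)$ if $\sinh s\ne0$, because $\cosh s\;b-\sinh s\;m$, $k$ and $b$ are then linearly independent.
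Let $x$ run through the annulus $r/8\le|x|\le r/4$. For small $X\in\mathfrak g_{\mathbb C}$, the implicit
function theorem gives holomorphic functions $t',s,t$ of $(x,X)$, real for real arguments, with
\[
 e^{xk}e^Xe^{xk}=e^{t'b}e^{sk}e^{tb},\qquad |t'|+|s-2x|+|t|\le C|X| .
\]
Thus $\Phi(t',s,t)$ is a bounded holomorphic function of $x$ in the annulus and of $|X|<c_1A$. For real
$X$ it equals
\[
 \langle V(-\bar x)\zeta,U(e^X)V(x)\zeta\rangle ,
\]
first for real $x$ and then on the whole annulus. The last expression is holomorphic in
$|\Im x|<\pi/2$, so its value at $x=0$ is its mean over the circle $|x|=r/6$. Consequently
$\langle\zeta,U(e^X)\zeta\rangle$ has a bounded holomorphic extension to $|X|<c_1A$. Apply
Lemma~\ref{sep}~$iii.)$ to the kernel $\langle\zeta,U(e^{-Y}e^X)\zeta\rangle$. It shows that
$X\mapsto U(e^X)\zeta$ extends holomorphically to a ball $|X|<c_2A$ in $\mathfrak g_{\mathbb C}$.

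Now let $\eta\in H'$, and let $f(X)$ be the extension of $\langle Q^{-1}\eta,U(e^X)\zeta\rangle$ to this
ball. For real $X$, put
\[
 F_X(z)\doteq\langle V(\bar z)\eta,U(e^X)V(z)\xi\rangle,\qquad z\in\overline{\mathbb S}.
\]
If $|X|<cA$ with $c$ small enough, then $F_X(z)=f\bigl(\Ad(e^{(i\pi/2-z)k})X\bigr)$ for $|\Re z|<1$. Indeed,
both sides are holomorphic, and they agree for $\Im z=\pi/2$. As $\Theta=e^{-i\pi k}$, this gives
$F_X(i\pi)=F_{\Theta X\Theta}(0)$. On the other hand, \eqref{PCT} gives
\[
 F_X(i\pi)=\langle J\eta,U(e^X)J\xi\rangle=\overline{F_{\Theta X\Theta}(0)} .
\]
So $\langle\eta,U(e^X)\xi\rangle$ is real for all $\eta\in H'$ and all $|X|<cA$.
\end{proof}

From now on $c$ is also taken so small that $g=e^X$, with $|X|<cA$ and $A\le\frac12$, changes the
coordinates $\theta,\psi$ of the points $e_\alpha$ by less than $A/4$.

\begin{proposition}\label{strong}
Let $0<A\le\frac12$ and $x\in\bigcap_{|\alpha|\le A}\R(I_\alpha)$. Then $U(g)xU(g)^{-1}\in\M$ for
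$g=e^X$, $|X|<cA$.
\end{proposition}

\begin{proof}
We may assume $x=x^*$. Put $y\doteq U(g)xU(g)^{-1}$. Then $y\in\A(W(p))$ for all $p$ on the segment
$\gamma\doteq\{ge_\alpha\mid|\alpha|\le A\}$. If the geodesic $gS^1$ contains $e$, then $e\in\gamma$ and
we are done. So assume that it does not.

The two end points of $\gamma$ lie in $W_1$ and in $W_1'$. Near them, the points of $\gamma$ have the
form $\Lambda(t)e_\beta$ with $0<\beta<1$ and $-1<\beta<0$, respectively. The coordinate $t$ is not
constant on any arc of $\gamma$, since each geodesic $\Lambda(t)S^1$ contains $e$. Thus there are open
intervals $T_\pm\subset\mathbb R$ such that, for each $t\in T_\pm$, the operator $y$ commutes with
$\sigma_t(\R(I_{\beta+\pi}))$ for some $\beta$ with $0<\pm\beta<1$. Put $K_+\doteq(\pi+1,2\pi)$ and
$K_-\doteq(\pi,2\pi-1)$. Then $y$ commutes with
\[
 \N\doteq\bigvee_{t\in T_+}\sigma_t(\R(K_+))\;\vee\;\bigvee_{t\in T_-}\sigma_t(\R(K_-))\;\subset\;\M' .
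\]

We claim that $\Omega$ is cyclic for $\N$. Let $\chi\perp\N\Omega$, and let each of $a_1,\dots,a_n$ lie
in $\R(K_+)$ or in $\R(K_-)$. The function
\[
 \langle\chi,V(u_1)a_1V(u_2)a_2\cdots V(u_n)a_n\Omega\rangle
\]
vanishes on a non-empty open subset of $\mathbb R^n$. In each $u_j$ it is the boundary value of a function
holomorphic in a strip, since the vector to the right of $V(u_j)$ lies in $\M'\Omega$. Hence it vanishes
identically. Put $u=0$. As $K_+\cup K_-=I_\pi$, additivity gives $\chi\perp\M'\Omega$, so $\chi=0$.

By Lemma~\ref{weak}, $y\Omega\in H$. This means that $\langle\Omega,[y,a]\Omega\rangle=0$ for all
$a\in\M'$. For $n_1,n_2\in\N$ we conclude that
\[
 \langle n_1\Omega,[y,a]n_2\Omega\rangle=\langle\Omega,[y,n_1^*an_2]\Omega\rangle=0 .
\]
So $[y,a]=0$, and $y\in\M$.
\end{proof}

The constant $c$ is not sharp, but covariance lets us recover the exact light cone. Put
\[
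 \gamma_A\doteq\{e_\alpha\mid|\alpha|\le A\},\qquad \mathcal U_A\doteq\{e^Xe\mid|X|<cA\}.
\]
The set $\mathcal U_A$ is an open neighbourhood of $e$, contained in $\Oc_{(-A,A)}$. Call $Z\subset\dS$
\emph{stable} if $g\gamma_A\subset Z$ implies $g\,\mathcal U_A\subset Z$, for all $g\in G$ and
$0<A\le\frac12$. A \emph{space-like arc} $\Sigma$ is the graph of a smooth function
$h\colon[a,a']\to(-\frac\pi2,\frac\pi2)$ with $|h'|<1$, where $\psi$ is lifted to $\mathbb R$. Its open
domain of dependence is
\[
 D(\Sigma)\doteq\bigl\{(\theta,\psi)\in\dS\mid a+|\theta-h(a)|<\psi<a'-|\theta-h(a')|\bigr\}.
\]

\begin{lemma}\label{geom}
If $Z$ is stable and its interior contains a space-like arc $\Sigma$, then $D(\Sigma)\subset Z$.
\end{lemma}

\begin{proof}
Let $(\theta_0,\psi_0)\in D(\Sigma)$, say with $\theta_0>h(\psi_0)$. There is a space-like arc, given
by a function $h_1\ge h$ with the same end points, such that $h_1(\psi_0)\ge\theta_0$. To obtain it,
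smooth the maximum of $h$ and $\theta_0+\epsilon-(1-\epsilon)|\psi-\psi_0|$ for small $\epsilon$. Put
$h_\lambda\doteq(1-\lambda)h+\lambda h_1$ and $C_\lambda\doteq\{h\le\theta\le h_\lambda\}$. The set of
$\lambda\in[0,1]$ with $C_\lambda\subset\operatorname{int}Z$ is an interval containing $0$. By
compactness it is relatively open. We show that it is closed.

Suppose that it contains $[0,\lambda)$, and let $q\notin\Sigma$ lie on the graph of $h_\lambda$. All
points near $q$ and strictly below this graph belong to $Z$. Choose $g$ such that $ge=q$ and $gS^1$ is
tangent to the graph at $q$. The segment $ge^{-cAb/2}\gamma_A$ is displaced from $gS^1$ into the past
by an amount of order $A$, whereas the graph deviates from $gS^1$ by $O(A^2)$ along this segment. So for small
$A$ the segment lies in $Z$. By stability, $Z$ contains the open set $ge^{-cAb/2}\mathcal U_A$, which
contains $q$. Hence $C_\lambda\subset\operatorname{int}Z$.
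\end{proof}

We can now remove the hypothesis of \cite{JM}. The second inclusion below is finite speed of light in
the sense of \cite[Definition~3.3]{JM}.

\begin{theorem}\label{fsl}
Assume that the group closes. Then, for every wedge $W$,
\[
 \R(W\cap S^1)\subset\A(W)\subset\R\bigl(\Gamma(W)\cap S^1\bigr).
\]
In particular, $\A(\Oc_I)=\R(I)$ for all intervals with $|I|\le\pi$.
\end{theorem}

\begin{proof}
Let $W=W(p)$ with $p=(\theta_0,\psi_0)$. The case $\theta_0=0$ is trivial, so let $\theta_0\neq0$. By
\eqref{wedge}, $W\cap S^1=(\psi_0+|\theta_0|,\psi_0+\pi-|\theta_0|)$. For $x\in\R(W\cap S^1)$, consider
\[
 Z\doteq\{q\in\dS\mid x\in\A(W(q))\}.
\]
This set is closed, because $U$ is strongly continuous. It is stable by Proposition~\ref{strong} and
covariance. It contains $e_\alpha$ for $|\alpha-\psi_0|\le|\theta_0|$, and by stability it contains a
neighbourhood of every inner point of this segment. Lemma~\ref{geom}, applied to compact subsegments,
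shows that $Z$ contains the double cone over the segment. The point $p$ is a tip of this double cone,
so $p\in Z$. This proves the first inclusion. The second follows by applying the first to $W'$ and
taking commutants, since $\Gamma(W)\cap S^1=(W'\cap S^1)^c$.

If $W\supset\Oc_I$, then $I\subset W\cap S^1$. Hence $\R(I)\subset\A(\Oc_I)$. The opposite inclusion
follows from \eqref{cap}.
\end{proof}

\section{The Lorentz Group}\label{sec:group}

We turn to the converse. In this section no representation of $G$ is given. We assume that the modular
flow propagates continuously and that $J$ reverses rotations.

The modular objects of $\R(I_\gamma)$ are $V_\gamma(t)\doteq R(\gamma)V(t)R(-\gamma)$ and
$J_\gamma=R(2\gamma)J$. Let $m$ and $k_\gamma$ be the skew-adjoint generators of $R$ and $V_\gamma$, and
$k\doteq k_0$. We call these operators the \emph{generators}. They satisfy
\[
 k_{\gamma+\pi}=-k_\gamma,\qquad Jk_\gamma J=k_{-\gamma},\qquad JmJ=-m .
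\]
Also $J\R(I_\alpha)J=\R(-I_\alpha)$, so \eqref{cap} gives $JH(I)=H(-I)$ for $|I|\le\pi$.

A \emph{word} of length $n$ is a product $w(s)=e^{s_1X_1}\cdots e^{s_nX_n}$ with generators $X_j$. Given
$I\Subset K$ and $n$, there is $\delta>0$ such that
\begin{equation}\label{move}
 w(s)\R(I)w(s)^{-1}\subset\R(K),\qquad |s_j|\le\delta,
\end{equation}
for all words of length at most $n$. For $n=1$ this follows from continuous propagation and the
compactness of the set of angles $\gamma$. For larger $n$, insert intermediate intervals.

\begin{lemma}\label{RS}
For every interval $I$, the vector $\Omega$ is cyclic for $\R(I)$, and $QH(I)$ is total if $I\subset I_0$.
\end{lemma}

\begin{proof}
We may assume $|I|<\pi$. Fix $K_0\Subset I$, and let $\mathcal E$ be the intersection of the spaces
$\overline{\R(K)\Omega}$ over all intervals $K$ with $K_0\Subset K\subset I$. Let
$K_0\Subset K_1\Subset K_2\subset I\subset I_\gamma$ and $x\in\R(K_1)$. Then
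$V_\gamma(t)x\Omega\in\overline{\R(K_2)\Omega}$ for small $t$. By analytic continuation the same holds at
$t=i\pi$, where the vector equals $J_\gamma x^*\Omega$. Hence $J_\gamma\mathcal E\subset\mathcal E$ for
$\gamma$ in an open interval. As $J_\gamma J_{\gamma'}=R(2\gamma-2\gamma')$, the space $\mathcal E$ is
rotation invariant. It is also invariant under $\R(K_0)$, and hence, by additivity, under $\M$. It
contains $\Omega$, so $\mathcal E=\Hi$.

Now let $I\subset I_0$, $\chi\perp QH(I)$ and $\xi\in H(K_0)$. Then
$\langle\chi,V(t+i\pi/2)\xi\rangle=0$ for small $t$. So $\langle\chi,\xi\rangle=0$, and $\chi=0$.
\end{proof}

\begin{lemma}\label{rot}
Let $I=(a,a')\Subset I_0$ and $\xi\in H(I)$. Then $\zeta(\alpha)\doteq QR(\alpha)\xi$ extends
holomorphically to the strip $-a<\Re\alpha<\pi-a'$, with norm at most $\|\xi\|$.
\end{lemma}

\begin{proof}
For real $\alpha,\alpha'$ in this range, $R(\alpha)\xi$ and $R(\alpha')\xi$ lie in $H$, and
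\[
 \langle\zeta(\alpha'),\zeta(\alpha)\rangle=\langle R(\alpha')\xi,JR(\alpha)\xi\rangle
 =\langle R(\alpha+\alpha')\xi,J\xi\rangle .
\]
By Widder's theorem \cite{Wi}, a continuous positive definite kernel on an open interval which depends only on
$\alpha+\alpha'$ has the form $\int e^{(\alpha+\alpha')\lambda}d\mu(\lambda)$ with $\mu\ge0$. So
$e^{\alpha\lambda}\mapsto\zeta(\alpha)$ extends to an isometry on the closed span of these exponentials in
$L^2(\mu)$. This span contains $e^{\alpha\lambda}$ for all complex $\alpha$ in the strip. The dependence on
$\alpha$ is holomorphic, and the norm depends only on $\Re\alpha$.
\end{proof}

Let $P\doteq(0,\pi/2)$. This interval is chosen so that no pair of antipodal points meets both $P$ and~$-P$.

\begin{lemma}\label{words}
Let $I\Subset P$ and $n\in\mathbb N$. There are $r,C>0$ such that, for all $\xi\in H(I)$ and all words
$w$ of length $n$, the function $w(s)Q\xi$ extends holomorphically to $|s_j|<r$, with norm at most
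$C\|\xi\|$. Moreover, for $\xi,\xi'\in H(I)$, the $s$-derivatives at $s=0$ of
\[
 F(z,s)\doteq\langle V(\bar z)J\xi',w(s)V(z)\xi\rangle
\]
exist, are holomorphic in $z\in\mathbb S$, and are continuous up to $z=0$.
\end{lemma}

\begin{proof}
Fix $I\Subset K\Subset P$. Choose $\delta_0>0$, smaller than the distance of $K$ from the end points of
$I_0$, such that $e^{sX}H(K)\subset H$ for all generators $X$ and $|s|<\delta_0$. Let $\xi_1\in H(K)$ and
$\eta_1\in H(-K)$. We claim that $f(s)\doteq\langle\eta_1,e^{sX}\xi_1\rangle$ extends holomorphically to
$|s|<\delta_0$, with bound $\|\eta_1\|\|\xi_1\|$.

For $X=m$ we have $f(s)=\langle Q^{-1}\eta_1,QR(s)\xi_1\rangle$, and Lemma~\ref{rot} applies. For
$X=k_\gamma$, one of the intervals $\pm P$ contains neither $\gamma$ nor $\gamma+\pi$. So one of
$\xi_1,\eta_1$ lies in $H(I_\gamma)$ or in $H(I_{\gamma+\pi})$. Hence $f$ extends, with the stated bound, to
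a strip of width $\pi$ on one side of the real axis. As $f$ is real on $(-\delta_0,\delta_0)$, the claim
follows by Schwarz reflection.

By \eqref{move}, there is $\delta\le\delta_0/2$ such that words of length at most $n+1$ with $|s_j|\le\delta$
map $H(\pm I)$ into $H(\pm K)$. For real $|z|,|s_j|\le\delta$, the function $F$ therefore has the form just
considered in each variable $s_j$. After rescaling, Lemma~\ref{sep}~$ii.)$ applies. This proves the last
assertion. It also gives a bounded holomorphic extension of
$F(i\pi/2,s)=\langle Q\xi',w(s)Q\xi\rangle$, uniformly in $w$. Apply this with $\xi'=\xi$ to the word
$w(s')^{-1}w(s)$ of length $2n$, and use Lemma~\ref{sep}~$iii.)$.
\end{proof}

Differentiating in $s_n,\dots,s_1$ successively, we see that $X_1\cdots X_nQ\xi$ is defined. Let $\D$ be
the linear span of all these vectors, with $n\ge0$, $\xi\in H(I)$ and $I\Subset P$. It is dense by
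Lemma~\ref{RS}, and invariant under all generators. For $\chi\in\D$ and any word $w$, the function
$w(s)\chi$ is analytic near $s=0$, being a sum of derivatives of the functions in Lemma~\ref{words}. In
particular, $\D$ consists of analytic vectors for each generator. The case $n=1$ of the lemma also gives
$c',C'>0$, depending only on $I\Subset P$, with
\begin{equation}\label{expo}
 \|e^{c'|X|}Q\xi\|\le C'\|\xi\|\qquad\text{for all generators $X$ and all }\xi\in H(I).
\end{equation}

We will repeatedly use that a skew-symmetric operator on $\D$ which vanishes on a total subset of $\D$
vanishes identically. For a generator $X$, put $\bar X\doteq JXJ$ and
$X^\pm\doteq\frac12(X\pm\bar X)$. These are skew-symmetric operators on $\D$.

\begin{proposition}\label{euler}
For every generator $X$, the relations
\begin{equation}\label{eul}
 [k,X^+]=0,\qquad [k,[k,X^-]]=X^-
\end{equation}
hold on $\D$. Moreover, for $\xi,\xi'\in H(I)$ with $I\Subset P$,
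\begin{equation}\label{wick}
 \tfrac{d}{ds}\langle J\xi',e^{sX}\xi\rangle\big|_{s=0}=\bigl\langle Q\xi',\bigl(X^++i[k,X^-]\bigr)Q\xi\bigr\rangle .
\end{equation}
\end{proposition}

\begin{proof}
We first observe that
\begin{equation}\label{loc}
 X\chi\in H\qquad\text{for all $\chi\in H$ in the domain of }X .
\end{equation}
Indeed, if $\eta\in H(K)$ with $K\Subset I_\pi$, then $e^{-sX}\eta\in H'$ for small $s$. So
$\langle\eta,X\chi\rangle$ is real, and such vectors $\eta$ are dense in $H'$.

Let $\xi\in H(I)$ with $I\Subset P$, and $\zeta\doteq Q\xi$. For small real $t$, the vectors $V(t)\xi$ are
localized in a fixed interval $K\Subset P$. By \eqref{expo}, Lemma~\ref{growth} applies to
$u(z)=V(z)\xi$, with a short segment through $i\pi/2$. It gives
\[
 \|XV(t)\zeta\|+\|\bar XV(t)\zeta\|\le Ce^{|t|},\qquad t\in\mathbb R .
\]
Let $f$ be a normalized Gaussian and $\xi_f\doteq\int f(t)V(t)\xi\,dt\in H$. Then
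\[
 V(z)\xi_f=\int f(t+i\pi/2-z)\,V(t)\zeta\,dt ,
\]
as both sides are holomorphic and agree for $\Im z=\pi/2$. Hence $XV(z)\xi_f$ and $\bar XV(z)\xi_f$ are
entire, and they are $O(e^{|\Re z|})$ on $\overline{\mathbb S}$. For $\eta\in H'$, consider
\[
 g_X(z)\doteq\langle V(\bar z)\eta,XV(z)\xi_f\rangle,\qquad z\in\overline{\mathbb S},
\]
and the analogous function $g_{\bar X}$. By \eqref{loc}, both are real on the real axis. Therefore
\[
 g_X(t+i\pi)=\langle JV(t)\eta,J\bar XV(t)\xi_f\rangle=g_{\bar X}(t),
\]
and likewise with $X$ and $\bar X$ exchanged. The two functions thus glue to an entire function of period
$2\pi i$ which is $O(e^{|\Re z|})$. So $g_X$ is a linear combination of $1,e^z,e^{-z}$, and
$g_{\bar X}(z)=g_X(z+i\pi)$.

Restrict to $\Im z=\pi/2$ and let $f$ tend to the Dirac measure. For the functions
$h_Y(t)\doteq\langle Q^{-1}\eta,V(-t)YV(t)\zeta\rangle$ we obtain
\[
 h_X(t)=a_0+a_+e^t+a_-e^{-t},\qquad h_{\bar X}(t)=a_0-a_+e^t-a_-e^{-t}.
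\]
Thus $h_{X^+}\doteq\frac12(h_X+h_{\bar X})$ is constant, and $h_{X^-}\doteq\frac12(h_X-h_{\bar X})$ equals its
second derivative. The first two derivatives of $V(-t)XV(t)\zeta$ at $t=0$ are $-[k,X]\zeta$ and
$[k,[k,X]]\zeta$. Since $Q^{-1}H'$ is total, the relations \eqref{eul} hold on $\zeta$, and hence on~$\D$.

Finally take $\eta=J\xi'$, so that $Q^{-1}\eta=Q\xi'$ and
\[
 h_X(t)=\bigl\langle Q\xi',\bigl(X^++\cosh t\;X^--\sinh t\;[k,X^-]\bigr)Q\xi\bigr\rangle .
\]
With $w(s)=e^{sX}$ in Lemma~\ref{words}, we have $\partial_sF(z,0)=h_X(z-i\pi/2)$ for $\Im z=\pi/2$. The
identity extends to $\mathbb S$, and by continuity to $z=0$. This is \eqref{wick}.
\end{proof}

The relations \eqref{eul} alone do not show that the generators span a three-dimensional space. We still
have to exclude higher Fourier modes of $\gamma\mapsto k_\gamma$. For this we use the growth bound once
more, now for the strip of Lemma~\ref{rot}, which is wide when the interval is short.

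\begin{proposition}\label{linear}
On $\D$ one has $k_\gamma=\cos\gamma\;k+\sin\gamma\;k_{\pi/2}$ for all $\gamma$.
\end{proposition}

\begin{proof}
Let $I\doteq(\pi/8,3\pi/8)$ and $\xi,\xi'\in H(I)$. By Lemma~\ref{rot}, the functions
$\zeta(\alpha)=QR(\alpha)\xi$ and $\zeta'(\alpha)=QR(\alpha)\xi'$ are bounded and holomorphic in the strip
$-\pi/8<\Re\alpha<5\pi/8$, of width $3\pi/4$. On a short real segment around $0$ they satisfy
\eqref{expo}. Lemma~\ref{growth} gives, uniformly in $\gamma$,
\begin{equation}\label{43}
 \|k_\gamma\zeta(\alpha)\|+\|k_\gamma\zeta'(\alpha)\|\le Ce^{\frac43|\Im\alpha|},\qquad|\Re\alpha|\le\pi/16 .
\end{equation}
Consider the function
\[
 \varphi(\gamma)\doteq\tfrac{d}{ds}\langle J\xi',V_\gamma(s)\xi\rangle\big|_{s=0}.
\]
Since $R(\alpha)J=JR(-\alpha)$, replacing $\xi$ and $\xi'$ by $R(\alpha)\xi$ and $R(-\alpha)\xi'$ turns
$\varphi(\gamma)$ into $\varphi(\gamma-\alpha)$. So for real $|\alpha|<\pi/16$, formula \eqref{wick} yields
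\begin{align*}
 \varphi(\gamma-\alpha)={}&\langle\zeta'(-\bar\alpha),k_\gamma^+\zeta(\alpha)\rangle
 -i\langle k\zeta'(-\bar\alpha),k_\gamma^-\zeta(\alpha)\rangle\\
 &+i\langle k_\gamma^-\zeta'(-\bar\alpha),k\zeta(\alpha)\rangle ,
\end{align*}
where $k_\gamma^\pm=\frac12(k_\gamma\pm k_{-\gamma})$. The right hand side is holomorphic in
$|\Re\alpha|<\pi/16$. By \eqref{43} it is $O(e^{\frac83|\Im\alpha|})$, uniformly in $\gamma$. As $\gamma$ varies,
these extensions fit together to an entire $2\pi$-periodic function with the same growth. Since
$\frac83<3$, the function $\varphi$ is a trigonometric polynomial of degree at most $2$. But
$\varphi(\gamma+\pi)=-\varphi(\gamma)$, so
\[
 \varphi(\gamma)=\cos\gamma\;\varphi(0)+\sin\gamma\;\varphi(\pi/2).
\]
Insert \eqref{wick}, and separate the parts which are even and odd in $\gamma$. Note that $k_0^+=k$,
$k_{\pi/2}^-=k_{\pi/2}$ and $k_0^-=k_{\pi/2}^+=0$. As $QH(I)$ is total, we find
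\[
 k_\gamma^+=\cos\gamma\;k,\qquad[k,k_\gamma^-]=\sin\gamma\;[k,k_{\pi/2}],
\]
first on $QH(I)$ and then on $\D$. Commuting the second identity with $k$ and using \eqref{eul} gives
$k_\gamma^-=\sin\gamma\;k_{\pi/2}$.
\end{proof}

\begin{theorem}\label{closes}
If the modular flow propagates continuously and $J$ reverses rotations, then the group closes.
\end{theorem}

\begin{proof}
For $\chi\in\D$, differentiate $V_{\gamma+\alpha}(s)\chi=R(\alpha)V_\gamma(s)R(-\alpha)\chi$ in $s$ and $\alpha$
at $0$. This gives $[m,k_\gamma]=\partial_\gamma k_\gamma$ on $\D$. With $b\doteq-k_{\pi/2}$,
Proposition~\ref{linear} yields $[k,m]=b$ and $[m,b]=k$. Since $m^-=m$, the second relation in \eqref{eul}
reads $[k,b]=m$. These are the relations \eqref{lie}.

We now use the theorem of Flato, Simon, Snellman and Sternheimer \cite{FSSS}. Let a finite-dimensional real
Lie algebra act by skew-symmetric operators on a dense invariant domain, all of whose vectors are analytic
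for each element of some basis. Then this action is the restriction of the differential of a unitary
representation of the simply connected group.

This applies to $\D$, and gives a representation $U$ of the universal cover of $G$. By Nelson's analytic
vector theorem, $m$ and $k$ are essentially skew-adjoint on $\D$. So $U(\exp\alpha m)=R(\alpha)$ and
$U(\exp tk)=V(t)$. The kernel of the covering map is generated by $\exp2\pi m$, and $R(2\pi)=1$. Hence $U$
descends to $G$.
\end{proof}

\section{The Haag-Kastler Axioms}

When the group closes, we extend \eqref{defA} to open sets $\Xi\subset\dS$ by letting $\A(\Xi)$ be generated
by the $\A(\Oc)$ with $\Oc\subset\Xi$ a double cone. By Theorem~\ref{fsl} and additivity on the circle, this
agrees with \eqref{defA} on wedges.

\begin{theorem}\label{main}
For a time-zero net $(\R,R,\Omega)$, the following are equivalent:
\begin{itemize}
\item[$a.)$] The group closes.
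\item[$b.)$] The modular flow propagates continuously, and $J$ reverses rotations.
\item[$c.)$] The modular flow has finite speed of light, and $J$ reverses rotations.
\item[$d.)$] There are a net $\A$ on $\dS$ and a unitary representation $U$ of $G$ extending $R$, such that
$\A(\Oc_I)=\R(I)$ for $|I|\le\pi$ and the following axioms hold.
\end{itemize}
\begin{itemize}
\item[$i.)$] \emph{(Isotony and Covariance).} $\A(\Xi)$ increases with $\Xi$, and
$U(g)\A(\Xi)U(g)^{-1}=\A(g\Xi)$.
\item[$ii.)$] \emph{(Locality and Haag Duality).} Algebras of space-like separated regions commute. If $X$ is
a double cone or a wedge, then $\A(X)'=\A(X')$.
\item[$iii.)$] \emph{(Vacuum).} $\Omega$ is $U$-invariant and cyclic for every double cone algebra. It
satisfies the geodesic KMS condition: the modular group of $(\A(gW_1),\Omega)$ is
$t\mapsto U(g\Lambda(-2\pi t)g^{-1})$. If $\R$ is irreducible, every $U$-invariant vector is a multiple
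of~$\Omega$.
\item[$iv.)$] \emph{(Additivity).} $\A(\bigcup_j\Xi_j)=\bigvee_j\A(\Xi_j)$ for every family of open sets. In
particular, $\bigvee_g\A(g\Oc)=\A(\dS)$ for each double cone $\Oc$.
\item[$v.)$] \emph{(Time-slice Axiom).} If an open set $\Xi$ contains a space-like arc $\Sigma$, then
$\A(D(\Sigma))\subset\A(\Xi)$. In particular, $\A(\Xi)=\A(\dS)$ if $\Xi$ contains a smooth space-like Cauchy
surface.
\item[$vi.)$] \emph{(PCT Symmetry).} $J\A(\Xi)J=\A(\Theta\Xi)$ and $JU(g)J=U(\Theta g\Theta)$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume $a.)$, and let $\A$ be the net defined above. Isotony and covariance hold by construction. Two
space-like separated double cones lie in complementary wedges,\footnote{In the coordinates $u=\psi+\theta$,
$v=\psi-\theta$, one has $W(p)=(u_0,v_0+\pi)\times(v_0,u_0+\pi)$. For the double cones
$(u_1,u_2)\times(v_1,v_2)$ and, to its right, $(u_3,u_4)\times(v_3,v_4)$, take $u_0=\min(u_1,v_3-\pi)$ and
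$v_0=\min(v_1,u_3-\pi)$.} so locality follows from wedge duality.

We deduce $c.)$. By \eqref{PCT}, $J$ reverses rotations. Let $|I|<\pi$ and
$K\doteq\Gamma(\Lambda(t)I)\cap S^1$. By Theorem~\ref{fsl}, $\sigma_t(\R(I))=\A(\Lambda(t)\Oc_I)$. By
locality, this algebra commutes with $\R(K_1)$ for all short intervals $K_1\Subset K^c$. By additivity and
duality it lies in $\R(K)$.

Next, $c.)$ implies $b.)$: cover a given interval by finitely many subintervals of length less than $\pi$,
and use additivity. The implication from $b.)$ to $a.)$ is Theorem~\ref{closes}. The geodesic KMS condition
for $W_1$ shows that $d.)$ implies $a.)$.

It remains to derive the other statements in $d.)$ from $a.)$, $b.)$ and $c.)$. The identity
$\A(\Oc_I)=\R(I)$ is part of Theorem~\ref{fsl}. Haag duality for $\Oc_I$ follows from
$\A(\Oc_I)'=\R(I^c)\subset\A(\Oc_I')\subset\A(\Oc_I)'$, where the first inclusion uses additivity on the
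circle. Covariance extends it to all double cones. Property $vi.)$ follows from \eqref{PCT} and $J\M J=\M'$.

In $iii.)$, invariance and the KMS condition hold by construction, and cyclicity is Lemma~\ref{RS}. Let
$\chi$ be an invariant vector. By the mean ergodic theorem, $\chi$ is a limit of vectors $x\Omega$ with
$x\in\M$ fixed by $\sigma$. Such a vector is fixed by the boosts $\Lambda(t)$, and hence by all of $G$, by
Mautner's lemma. Thus $R(\alpha)xR(-\alpha)\Omega=x\Omega$. For $|\alpha|<\pi$, both operators lie in
$\R(I_0\cup I_\alpha)$, for which $\Omega$ is separating by Lemma~\ref{RS} and duality. So $x$ is rotation
invariant. It therefore lies in every $\R(I_\alpha)$, and commutes with every $\R(I_{\alpha+\pi})$. If $\R$ is
irreducible, $x$ is a scalar.

For $iv.)$ and $v.)$, fix an operator $x$, and let $Z$ be the union of all double cones $\Oc$ with
$x\in\A(\Oc)'$. Suppose that $gI\subset Z$, where $|I|<\pi$. Then $I$ is a union of intervals $K$ such that
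$g\Oc_K$ lies in one of these double cones. Additivity on the circle gives
\begin{equation}\label{Z}
 x\in\A(g\Oc_I)',\qquad\text{and hence}\qquad g\Oc_I\subset Z .
\end{equation}
In particular, $x$ commutes with $\A(Z)$. If $x$ commutes with all $\A(\Xi_j)$, then
$Z\supset\bigcup_j\Xi_j$, which proves $iv.)$. By \eqref{Z}, the open set $Z$ is also stable. If
$x\in\A(\Xi)'$, then $Z\supset\Xi\supset\Sigma$, and Lemma~\ref{geom} gives $Z\supset D(\Sigma)$. So $x$
commutes with $\A(D(\Sigma))$. For a Cauchy surface, take an arc which winds around it twice; then
$D(\Sigma)=\dS$.
\end{proof}

\begin{corollary}\label{fock}
Let $\R$ be the time-zero net of the free massive field, with the free rotations, and let $\Omega$ be a
rotation invariant unit vector in Fock space which is cyclic for $\M$.
\begin{itemize}
\item[$i.)$] If the group closes, then \eqref{defA} satisfies finite speed of light and all the axioms in
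Theorem~\ref{main}.
\item[$ii.)$] If $\Omega$ lies in the natural positive cone of the Fock vacuum, then the group closes if and
only if the modular flow propagates continuously.
\end{itemize}
\end{corollary}

\begin{proof}
Use Theorems~\ref{fsl} and~\ref{main}, and the comment after Definition~\ref{props}.
\end{proof}

\begin{remarks}
\quad
\begin{itemize}
\item[$i.)$] Part $i.)$ of the corollary is \cite[Theorem~4.1]{JM} without the hypothesis of finite speed of
light. The time-slice axiom is stated there for geodesic Cauchy surfaces only. Property $v.)$ has no such
restriction, and so it is also a new statement for the $\mathscr P(\varphi)_2$ model in the form treated in \cite{JM}.
\item[$ii.)$] For general nets, the condition on $J$ cannot be omitted from $b.)$ or $c.)$. Take the complex
free field in its vacuum, with charge operator $q$, and replace $R(\alpha)$ by $R(\alpha)e^{i\alpha q}$. This
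is again a time-zero net, with the same modular flow. But $J$ commutes with the gauge transformations
$e^{i\alpha q}$, so it does not reverse the new rotations. By the theorem, the group does not close.
\end{itemize}
\end{remarks}

The equivalence of symmetry and causality carries over to $d$ space-time dimensions, $d\ge3$. Let
$Y\mapsto\N(Y)$ be an isotone family of von Neumann algebras on the open subsets of $S^{d-1}$, covariant
under a strongly continuous unitary representation $R$ of $SO(d)$ which fixes $\Omega$. For an interval $I$,
let $L_I$ be the lune of all points with $(x_1,x_2)\ne0$ and $\arg(x_1+ix_2)\in I$. Assume that
$\R(I)\doteq\N(L_I)$, with the rotations of the $(x_1,x_2)$-plane, is a time-zero net.

\begin{corollary}
The rotations $R(SO(d))$ and the modular group $V$ of the hemisphere $L_{I_0}$ generate a representation of
$SO_0(1,d)$, with $V$ representing $\Lambda$, if and only if $\R$ satisfies condition $b.)$ of
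Theorem~\ref{main}. In that case, the wedge algebras defined as in \eqref{defA} satisfy
$\N(W\cap S^{d-1})\subset\A(W)$ for every wedge $W$.
\end{corollary}

\begin{proof}
Necessity follows by restriction to $SO_0(1,2)$. For sufficiency, let $\Lambda_n(t)$ be the boost in the
direction $n\in S^{d-1}$. Put $V_n(t)\doteq R(\rho)V(t)R(\rho)^{-1}$, where $\rho$ maps the $x_2$-direction
to $n$. This does not depend on the choice of $\rho$, since the stabilizer of that direction preserves $\M$
and $\Omega$. Also $V_{-n}(t)=V_n(-t)$. By the polar decomposition in $SO_0(1,d)$, the formula
$U(\rho\Lambda_n(t))\doteq R(\rho)V_n(t)$ defines a strongly continuous map. It is multiplicative provided
that $U(\Lambda_n(t)\Lambda_{n'}(t'))=V_n(t)V_{n'}(t')$. After a rotation, $n$ and $n'$ lie in the
$(x_1,x_2)$-plane, and this identity follows from Theorem~\ref{closes}.

Every wedge is a rotation of some $gW_1$ with $g\in SO_0(1,2)$. The latter is defined by two linear
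inequalities in $x_0,x_1,x_2$, so it meets $S^{d-1}$ in the lune over $gW_1\cap S^1$. Now apply
Theorem~\ref{fsl}.
\end{proof}

\section{Summary}

The construction of \cite{JM} rests on two hypotheses, and we have shown that one is enough. For a rotation
invariant cyclic vector in the natural positive cone there are only two possibilities. Either the modular
flow carries some local algebra out of a larger one in arbitrarily short times, or it is the boost of a
Haag-Kastler net on de Sitter space. To construct a model, for instance along the lines of \cite{JT}, it thus
suffices either to integrate the Lorentz algebra to a representation with modular boosts, or to prove a
qualitative propagation estimate for the modular flow. We have not constructed new vectors with these
properties, and their classification remains open.

\end{document}
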